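\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[SDEs with Morrey drift: sharp thresholds]{SDEs with time-inhomogeneous Morrey drift: the endpoint class and the limits of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weak well-posedness theory of SDEs with drift in the scaling-invariant parabolic Morrey class $E_q$, $q>1$, to the endpoint $q=1$, under one $L^2$ bound on a singular integral. On the Orlicz--Morrey scale the result is sharp. In particular, a small $E_1$ norm alone does not guarantee that a weak solution exists. Uniqueness holds among the solutions with $\int|b(t,X_t)|^{1+\eta}dt<\infty$ a.s., and we show that one cannot take $\eta=0$. A small $E_q$ norm implies unconditional uniqueness in law if and only if $q\geq d+1$, and uniqueness in law fails for a divergence-free drift in $C([0,1],L^d)$.
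\end{abstract}

\keywords{Stochastic differential equations, singular drifts, Morrey class, Feller property, non-uniqueness in law}
\subjclass[2020]{60H10, 47D07 (primary), 35Q84, 42B20 (secondary)}

\maketitle

\section{Introduction}

\textbf{1.~}This paper is about the equation
\begin{equation}\label{sde}
X_t=x+\int_s^t b(r,X_r)dr+\sqrt2(B_t-B_s),\qquad s\leq t\leq T,
\end{equation}
where $b:\R^{d+1}\to\R^d$ is Borel and $d\geq3$. A \emph{weak solution} is a continuous process $X$, adapted to a filtration for which $B$ is a Brownian motion, such that $\int_s^T|b(t,X_t)|dt<\infty$ and \eqref{sde} holds a.s. Uniqueness in law among all weak solutions is called \emph{unconditional}. It is called \emph{conditional} if the competing solutions have to satisfy an extra requirement, usually a Krylov-type bound.

Subcritical Lebesgue drifts were treated by Portenko \cite{P} and Krylov--R\"ockner \cite{KR}, and the Kato class by Bass--Chen \cite{BC}. The critical Ladyzhenskaya--Prodi--Serrin class, with its endpoint $C_tL^d_x$, was reached by Beck--Flandoli--Gubinelli--Maurelli \cite{BFGM} for almost every starting point and by R\"ockner--Zhao \cite{RZ} for every starting point. Kinzebulatov--Sem\"enov \cite{KS} handled time-independent weakly form-bounded drifts, and Kinzebulatov--Madou \cite{KM} handled time-dependent form-bounded drifts.

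Our point of departure is the theorem of Kinzebulatov \cite{K}. Let $Q_r(z)$ be the parabolic ball of radius $r$ centered at $z\in\R^{d+1}$, and put
$$
\|b\|_{E_q}:=\sup_{r>0,\,z}\,r\Big(\frac1{|Q_r|}\int_{Q_r(z)}|b|^q\Big)^{\frac1q}.
$$
It is proved in \cite{K} that if $\|b\|_{E_q}$ is small for some $q>1$, then there is a Feller evolution family that yields a conditionally unique weak solution for every starting point. Later work covers non-local and kinetic equations \cite{KY,JKY}, variable diffusion coefficients \cite{Kr2,Kr3} and strong solutions \cite{Kr3,LZ}. To our knowledge, two questions remained open. Does the theorem hold for $q=1$? Is the uniqueness unconditional?

On the second question, Krylov \cite{Kr2} proved unconditional uniqueness under much stronger integrability assumptions. The known examples of non-uniqueness in law, such as those of Galeati--Gerencs\'er \cite{GG} and L\"u--R\"ockner \cite{LR}, are supercritical. The critical example of Luo--Zhao \cite{LZ} has no strong solution, but its weak solution is unique in law.

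We answer both questions. Put $G:=(-\partial_t-\Delta)^{-1}$.

\begin{definition*}
Let $\kappa(b)$ be the norm of $|b|^{\frac12}\nabla G|b|^{\frac12}$ in $L^2(\R^{d+1})$. We set
$$
[b]:=\|b\|_{E_1}+\kappa(b),\qquad [b]_\tau:=\sup_{t\in\R}\,[\1_{[t,t+\tau]}b].
$$
For a convex $\Phi:[0,\infty[\to[0,\infty[$ with $\Phi(0)=0$, $\Phi(1)=1$, the Orlicz--Morrey norm is
$$
\|b\|_{E_\Phi}:=\inf\Big\{a>0\ \Big|\ \frac1{|Q_r|}\int_{Q_r(z)}\Phi\Big(\frac{r|b|}a\Big)\leq1\text{ for all }r,z\Big\}.
$$
\end{definition*}

The choice $\Phi(s)=s^q$ gives $E_q$. In short, we prove the following (the full statements are Theorems \ref{thm1}--\ref{thm3}).

\begin{theorem*}
{\rm(\textit{i})} If $[b]_\tau$ is small for some $\tau>0$, then \eqref{sde} has a Feller evolution family and a conditionally unique weak solution for every starting point.

{\rm(\textit{ii})} Small $\|b\|_{E_\Phi}$ suffices if $\int_1^\infty ds/\Phi(s)<\infty$. If the integral diverges, and $\Phi(s)/s^2$ is non-increasing for $s\geq 1$, then a drift of arbitrarily small norm may admit no weak solution. This is the case for $E_1$.

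{\rm(\textit{iii})} Small $\|b\|_{E_q}$ implies unconditional uniqueness if and only if $q\geq d+1$. Uniqueness in law fails for some divergence-free $b\in C([0,1],L^d(\R^d))$.
\end{theorem*}

Part (\textit{i}) applies to the following drifts when the indicated norm is small. A bounded drift can be added to each of them.

\smallskip
1) The drifts in $E_q$, $q>1$, and more generally those in the Morrey class built on $L\log^\alpha L$, $\alpha>1$. By (\textit{ii}), $\alpha=1$ is not allowed.

\smallskip
2) The drifts with $\delta:=\||b|^{\frac12}(\lambda+\partial_t-\Delta)^{-\frac14}\|^2_{2\to2}<\infty$. Here $[b]_{1/\lambda}\leq C\delta$: Plancherel's theorem bounds $\kappa$, and testing on bump functions bounds the $E_1$ norm. This class contains that of \cite{KS}. Such a parabolic version of weak form-boundedness was proposed as a problem in \cite{K}.

\smallskip
3) The drifts with $|b(t,x)|\leq\beta(t)$, where $\int_s^t\beta\leq\delta\sqrt{t-s}$ for all $s<t$. The Fourier transform in $x$ and Schur's test give $[b]\leq C\delta$.

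\smallskip
4) The drifts with $|b(t,x)|\leq\beta(x_1)$, where $\beta\in L^1(\R)$. The Fourier transform in $(t,x_2,\dots,x_d)$ turns $\nabla G$ into a bounded kernel in $x_1$, so $[b]\leq C\|\beta\|_1$.

\medskip

\textbf{2.~}As in \cite{K}, we sum the Duhamel series. The proof in \cite{K} factors the basic operator into fractional potentials, which needs extra integrability of $b$. We instead treat $\nabla G$ as a singular integral with respect to the measure $|b|dz$. The theorem of Nazarov--Treil--Volberg \cite{NTV} then turns the $L^2$ bound into the $L^p$ bound that we need. This singular integral appears in the work of Mateu--Prat--Tolsa \cite{MPT} on removable sets. The condition $\int^\infty ds/\Phi<\infty$ is that of Chang--Wilson--Wolff \cite{CWW} for Schr\"odinger operators; see also Schechter \cite{S}.

The example of non-existence exploits the familiar growth of singular integrals on Cantor sets. We arrange copies of a drift so that each one, on average, raises the density of the process on the others. The effective strength of the drift then grows from scale to scale while its Morrey norm stays small.

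The example of non-uniqueness uses convex integration, following Modena--Sz\'ekelyhidi \cite{MS}, Bru\'e--Colombo--De Lellis \cite{BCD} and L\"u--R\"ockner \cite{LR}. Moving blobs were used in this setting by Bru\'e--Colombo--Kumar \cite{BCK}. These schemes need any diffusion term to be a small error, which forces the drift to be supercritical. For a critical drift of size $\varepsilon$, the diffusive flux is $1/\varepsilon$ times larger than the flux carried by the drift. The new point is to add the diffusive flux to a still larger error flux, to which it is orthogonal on average. It then costs only a second-order amount in $L^1$, and the error shrinks by the factor $1-\varepsilon^2$. So the iteration converges when $\sum\varepsilon_n^2=\infty$, while the drift stays in $C_tL^d_x$ when $\sum\varepsilon_n^d<\infty$.

\subsection*{Notations}
For $z=(t,x)$ put $|z|_*:=\max(|t|^{1/2},|x|)$ and $Q_r(z):=\{z'\mid|z'-z|_*<r\}$. The cylinders used in \cite{K} give equivalent Morrey norms. We write $B(x,r)$ for Euclidean balls, $\langle h\rangle$ for the space-time integral of $h$, and $p':=p/(p-1)$. The heat kernel is $\Gamma(t,x):=\1_{t>0}(4\pi t)^{-d/2}e^{-|x|^2/4t}$, so that $Gf(z)=\int\Gamma(z'-z)f(z')dz'$. For $t\leq1$,
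\begin{equation}\label{ker}
\Gamma(z)\leq C|z|_*^{-d}(1+|z|_*)^{-2},\qquad|\nabla\Gamma(z)|\leq C|z|_*^{-d-1}(1+|z|_*)^{-2}.
\end{equation}
Explicitly, $\kappa(b)$ is the best constant in
$$
\langle|\nabla G(|b|h)|^2|b|\rangle^{\frac12}\leq\kappa(b)\langle h^2|b|\rangle^{\frac12}
$$
for bounded $h$ with compact support. The quantities $[b]$ and $[b]_\tau$ are monotone in $|b|$, and are defined in the same way for scalar functions.

Put $b_n:=\1_{|b|\leq n}b$. Let $\mathbb P^n_{s,x}$ be the law of the solution of \eqref{sde} with drift $b_n$, let $\omega$ be the coordinate process, and set $P_n^{s,t}g(x):=\mathbb E^n_{s,x}g(\omega_t)$. The space of continuous functions on $\R^d$ that vanish at infinity is $C_\infty$.

\section{Main results}

\textbf{1.~}We begin with the positive result.

\begin{theorem}\label{thm1}
Let $p>d+1$ and $\eta:=\frac{d+1}p$. There is $c_{d,p}>0$ such that the following holds whenever $[b]_\tau\leq c_{d,p}$ for some $\tau>0$.

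\smallskip
{\rm(\textit{i})} For $g\in C_\infty$, the limit $P^{s,t}g:=\lim_nP_n^{s,t}g$ exists in $C_\infty$, locally uniformly in $s\leq t$, and defines a backward Feller evolution family. For $g\in C_c^\infty$, the function $u(s):=P^{s,t}g$ is the only solution of
$$
u(s)=e^{(t-s)\Delta}g+\int_s^te^{(r-s)\Delta}(b\cdot\nabla u)(r)dr,\qquad t-\tau<s<t,
$$
with $\nabla u\in L^p\big((1+|b|)dz\big)$.

\smallskip
{\rm(\textit{ii})} For all $s,x,T$, the measures $\mathbb P^n_{s,x}$ converge weakly on $C([s,T],\R^d)$ to the law $\mathbb P_{s,x}$ of a weak solution of \eqref{sde}. It is Markov with transition operators $P^{s,t}$. For all Borel $h$,
\begin{equation}\label{kry}
\mathbb E_{s,x}\int_s^T\big((1+|b|)|h|\big)(t,\omega_t)dt\leq C\|\1_{[s,T]}(1+|b|)^{\frac1p}h\|_p,
\end{equation}
where $C=C(d,p,\tau,T-s)$.

\smallskip
{\rm(\textit{iii})} A weak solution $X$ has law $\mathbb P_{s,x}$ if it satisfies one of the conditions
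\begin{gather}
\mathbf E\int_s^T|bh|(t,X_t)dt\leq C\|\1_{[s,T]}|b|^{\frac1p}h\|_p\quad\text{for some $C$ and all Borel }h,\label{ca}\\
\int_s^T|b(t,X_t)|^{1+\eta}dt<\infty\quad\text{a.s.}\label{cb}
\end{gather}

{\rm(\textit{iv})} $\mathbb P_{s,x}$ satisfies \eqref{ca}. It satisfies \eqref{cb} if $|b|\in L^q_\loc$ with $q\geq1+(d+2)\eta$.
\end{theorem}

Condition \eqref{ca} is the uniqueness class of \cite{K}. For $b\in E_q$, $q>1$, and $p$ large, we can thus replace it with the pathwise condition \eqref{cb}.

\medskip
\textbf{2.~}The next theorem locates the end of the Morrey scale.

\begin{theorem}\label{thm2}
{\rm(\textit{i})} Let $\int_1^\infty ds/\Phi(s)<\infty$. Then Theorem \ref{thm1} applies to every $b=b_{\mathfrak s}+b_{\mathfrak b}$ with $b_{\mathfrak b}$ bounded and $\|b_{\mathfrak s}\|_{E_\Phi}\leq c_{d,p,\Phi}$.

\smallskip
{\rm(\textit{ii})} Let $\int_1^\infty ds/\Phi(s)=\infty$, and let $\Phi(s)/s^2$ be non-increasing on $[1,\infty[$. For every $\varepsilon>0$ there is a drift $b$, smooth on $\{t>0\}$, with $\|b\|_{E_\Phi}\leq\varepsilon$, such that \eqref{sde} with $s=0$ has no weak solution, for any $x\in\R^d$ and any $T>0$.
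\end{theorem}

\textbf{3.~}The last theorem says when a uniqueness class is needed.

\begin{theorem}\label{thm3}
{\rm(\textit{i})} Let $1\leq q<d+1$ and $\varepsilon>0$. There is a compactly supported divergence-free $b\in C([0,1],L^d(\R^d))$ with
$$
\sup_t\|b(t)\|_{L^d}+\|b\|_{E_q}\leq\varepsilon
$$
such that, for every $x\in\R^d$, equation \eqref{sde} on $[0,1]$ has two weak solutions with different laws.

\smallskip
{\rm(\textit{ii})} There is $c_d>0$ such that if $\|b\|_{E_{d+1}}\leq c_d$, then every weak solution of \eqref{sde} has law $\mathbb P_{s,x}$.
\end{theorem}

We regard (\textit{ii}) as essentially due to Krylov \cite{Kr2}. We include a short proof, based on the reverse H\"older argument of Fabes--Stroock \cite{FS}, to show that (\textit{i}) is sharp.

\subsection{Key bounds}

\begin{proposition}\label{prop1}
{\rm(\textit{i})} $\|b\|_{E_1}\leq\|b\|_{E_\Phi}$ and $\kappa(b)\leq C_d\|b\|_{E_\Phi}\int_0^\infty\frac{ds}{1+\Phi(s)}$.

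{\rm(\textit{ii})} For a constant $a>0$, $\big[|b|+a\big]_\tau\leq C_d([b]_\tau+a\sqrt\tau)$.
\end{proposition}

Theorem \ref{thm2}(\textit{i}) follows at once, by taking $\tau$ small.

\begin{proposition}\label{prop2}
Let $S=I\times\R^d$, where $I$ is an interval of length $1$. Let $m\geq0$ vanish outside $S$, let $[m]\leq\delta$, and put $\mu:=m\,dz$. For $p>d+1$ and $h\in L^p(\mu)$,
$$
\|\nabla G(mh)\|_{L^p(\mu)}\leq C_{d,p}\delta\|h\|_{L^p(\mu)},\qquad\sup_S|G(mh)|\leq C_{d,p}\delta^{\frac1{p'}}\|h\|_{L^p(\mu)}.
$$
\end{proposition}

We also use the following published results.

\smallskip
(A) \cite{NTV}. Let $\mu$ be a measure on a separable metric space that gives mass at most $r^n$ to each ball of radius $r$. Let $K$ be a kernel with $|K(z,w)|\leq A\,{\rm dist}(z,w)^{-n}$ and
$$
|K(z,w)-K(z',w)|+|K(w,z)-K(w,z')|\leq A\frac{{\rm dist}(z,z')}{{\rm dist}(z,w)^{n+1}}
$$
whenever ${\rm dist}(z,z')\leq\frac12{\rm dist}(z,w)$. An operator with kernel $K$ and $L^2(\mu)$ norm at most $1$ has $L^p(\mu)$ norm at most $C(n,A,p)$ for $1<p<\infty$.

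\smallskip
(B) \cite[Lemma 4.1]{Kr1}. If $Y_t=Y_0+\int_0^ta_rdr+\sqrt2B_t$ is an It\^o process, $\sigma$ is a stopping time and $f\geq0$, then
$$
\mathbf E\int_0^\sigma f(t,Y_t)dt\leq C_d\Big((\mathbf E\sigma)^{\frac12}+\mathbf E\int_0^\sigma|a_t|dt\Big)^{\frac d{d+1}}\|f\|_{d+1}.
$$
By conditioning and Jensen's inequality, the initial time can also be a stopping time.

\smallskip
(C) Superposition principle \cite[Theorem 2.5]{T}. Let $\rho(t)$, $t\in[0,1]$, be a weakly continuous curve of probability measures with $\int_0^1\int|b|\,d\rho(t)dt<\infty$ and $\partial_t\rho-\Delta\rho+\dv(b\rho)=0$ in distributions. Then the martingale problem for $\Delta+b\cdot\nabla$ has a solution with marginals $\rho(t)$. By L\'evy's theorem it is a weak solution of the SDE.

\smallskip
(D) Parabolic Gehring lemma \cite{GS}. Let $\alpha>1$ and $0\leq\rho\in L^\alpha_\loc(\R^{d+1})$. Suppose that
$$
\Big(\frac1{|Q_r|}\int_{Q_r(z)}\rho^\alpha\Big)^{\frac1\alpha}\leq\frac C{|Q_{2r}|}\int_{Q_{2r}(z)}\rho\quad\text{for all }r,z.
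$$
Then $\rho\in L^{\alpha_1}_\loc$ for some $\alpha_1=\alpha_1(d,\alpha,C)>\alpha$.

\subsection{Some remarks}

\begin{remark}
A drift in $C([0,1],L^d)$ is the sum of a bounded drift and a drift with arbitrarily small $E_2$ norm. So for such drifts \eqref{cb} is a uniqueness class for every $\eta>0$, and by Theorem \ref{thm3}(\textit{i}) it is not one for $\eta=0$. By the Yamada--Watanabe theorem, pathwise uniqueness also fails in that example. The conditional uniqueness theorems of \cite{RZ,KM,K,LZ} therefore cannot be made unconditional.
\end{remark}

\begin{remark}
For $b\in E_q$, $q>1$, the paper \cite{K} also places the Duhamel term in the Bessel potential space $\mathbb W^{1+\frac1p,p}$. We do not claim this endpoint regularity for our larger class. Nor do we claim that the bound on $\kappa(b)$ is necessary for an individual drift. Both of our counterexamples depend on time.
\end{remark}

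\section{Proof of Propositions \ref{prop1} and \ref{prop2}}

\begin{proof}[Proof of Proposition \ref{prop1}]
(\textit{i}) The first bound is Jensen's inequality. For the second, let $\|b\|_{E_\Phi}=1$ and put $m:=|b|$, $W_r:=1+\Phi(rm)$. Then $\int_{Q_r(z)}W_r\leq2|Q_r|$ for all $z$. For $F_i:=m|h_i|$, $i=1,2$, we have
$$
2F_1(z)F_2(z')\leq F_1(z)^2\frac{W_r(z')}{W_r(z)}+F_2(z')^2\frac{W_r(z)}{W_r(z')}.
$$
Hence
$$
\iint_{|z-z'|_*<r}F_1(z)F_2(z')\,dzdz'\leq|Q_r|\Big\langle\frac{m^2(h_1^2+h_2^2)}{1+\Phi(rm)}\Big\rangle.
$$
Multiply by $r^{-d-2}$ and integrate over $r>0$. This gives
$$
\iint\frac{F_1(z)F_2(z')}{|z-z'|_*^{d+1}}\,dzdz'\leq C_d\,\langle m(h_1^2+h_2^2)\rangle\int_0^\infty\frac{ds}{1+\Phi(s)}.
$$
It remains to use $|\nabla\Gamma(z)|\leq C|z|_*^{-d-1}$.

(\textit{ii}) By scaling, let $\tau=1$. For two measures $\mu_1,\mu_2$ put $\theta_i(r):=\sup_z\mu_i(Q_r(z))$. Schur's test gives
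\begin{equation}\label{schur}
\Big\|\int_{Q_r(\cdot)}|h|d\mu_1\Big\|_{L^p(\mu_2)}\leq\theta_1(r)^{\frac1{p'}}\theta_2(r)^{\frac1p}\|h\|_{L^p(\mu_1)}.
\end{equation}
Fix a strip $S$ of length $1$ in time and take $\mu_1=\1_S|b|dz$, $\mu_2=a\1_Sdz$. Then $\theta_1\leq C[b]_1r^{d+1}$ and $\theta_2\leq Car^{d+2}$. By \eqref{ker}, for $t\leq1$,
$$
|\nabla\Gamma|\leq C\sum_{r\in2^{\mathbb Z}}r^{-d-1}(1+r)^{-2}\1_{Q_r(0)}.
$$
So the operator with kernel $\nabla\Gamma$ has norm at most $C(a[b]_1)^{1/2}$ between $L^2(\mu_1)$ and $L^2(\mu_2)$, in either direction, and norm at most $Ca$ on $L^2(\mu_2)$. Its norm on $L^2(\mu_1)$ is at most $[b]_1$. Add the four bounds, and note that $\|a\1_S\|_{E_1}\leq a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
We have $\mu(Q_r(z))\leq C\delta r^{d+1}$. The kernel $\nabla\Gamma$ is smooth away from $0$ and parabolically homogeneous of degree $-d-1$. It therefore satisfies the assumptions of (A) for the metric $|z-z'|_*$, with $n=d+1$. Applying (A) to $\mu/(C\delta)$, we obtain the first bound for bounded $h$ with compact support.

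By \eqref{schur}, the map $h\mapsto\int|\nabla\Gamma(z'-\cdot)||h(z')|d\mu(z')$ is bounded from $L^p(\mu)$ to $L^p(S,dz)$. So for every $h\in L^p(\mu)$ the integral $\nabla G(mh)$ converges absolutely a.e., and the first bound extends by density.

The second bound follows from H\"older's inequality. Indeed, $dp'<d+1$, so \eqref{ker} gives $\int\Gamma(z'-z)^{p'}d\mu(z')\leq C\delta$ for $z\in S$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

By scaling, let $\tau=1$. Fix $S=I\times\R^d$ with $|I|=1$, and put $m:=\1_S(|b|+c_{d,p})$, $\mu:=m\,dz$. By Propositions \ref{prop1} and \ref{prop2}, we can choose $c_{d,p}$ so that the operators
$$
A_nv:=\nabla G(\1_Sb_n\cdot v),\qquad Av:=\nabla G(\1_Sb\cdot v)
$$
have norm at most $\frac12$ on vector fields in $L^p(\mu)$, and also in $L^{d+2}(\mu)$. By dominated convergence, $A_n\to A$ strongly. Hence $(1-A_n)^{-1}\to(1-A)^{-1}$ strongly.

\medskip
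Step 1: Uniform bounds. Let $t\in I$ and $g\in C_c^\infty$, and let $f$ be bounded with compact support in $S\cap\{s\leq t\}$. For $s\in I$, $s\leq t$, put
$$
u_n(s,x):=\mathbb E^n_{s,x}\Big[g(\omega_t)+\int_s^tf(r,\omega_r)dr\Big],\qquad u^0(s):=e^{(t-s)\Delta}g.
$$
By the classical theory for bounded drifts, $u_n\in W^{1,2}_\nu$ for all $1<\nu<\infty$, both $u_n$ and $\nabla u_n$ are bounded and continuous, and $(\partial_s+\Delta+b_n\cdot\nabla)u_n=-f$. Extend $u_n$ and $u^0$ by zero to $s>t$. Then, on $S$,
\begin{equation}\label{duh}
u_n=u^0+G(f+b_n\cdot\nabla u_n).
\end{equation}
Since $b_n$ is bounded, $b_n\cdot\nabla u_n/m\in L^p(\mu)$. Also, $\nabla u^0\in L^p(\mu)$, because it decays rapidly in $x$. So \eqref{duh} and Proposition \ref{prop2} show that $\nabla u_n\in L^p(\mu)$ and
\begin{equation}\label{repr}
\nabla u_n=(1-A_n)^{-1}(\nabla u^0+\nabla Gf).
\end{equation}
For $g=0$, Proposition \ref{prop2} now gives $\sup|u_n|\leq C\|f/m\|_{L^p(\mu)}$. By monotone convergence and the Markov property, \eqref{kry} holds for $\mathbb P^n_{s,x}$, uniformly in $n$.

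\medskip
Step 2: Proof of (\textit{i}). Take $f=0$. By \eqref{repr}, $\nabla u_n\to(1-A)^{-1}\nabla u^0$ in $L^p(\mu)$. By \eqref{duh} and Proposition \ref{prop2}, $u_n$ converges uniformly to a function $u$ that solves the equation in (\textit{i}). This solution is unique because $\|A\|\leq\frac12$.

The function $\nabla u^0\in L^p(\mu)$ depends continuously on $t$, so it ranges over a compact set. The convergence is therefore uniform in $t\in I$. Since the $P_n^{s,t}$ are positive contractions, the convergence extends to $g\in C_\infty$, and by composition to longer time intervals. The limit inherits the Feller evolution properties from $P_n^{s,t}$.

\medskip
Step 3: Proof of (\textit{ii}). Let $\sigma_R$ be the exit time from $B(x,R)$, $R\geq1$. Take $\psi\in C_c^\infty(B(0,1))$ with $0\leq\psi\leq\psi(0)=1$. It\^o's formula for $\psi((\cdot-x)/R)$ and Step 1 give
$$
\mathbb P^n_{s,x}[\sigma_R\leq T]\leq CR^{-2}+CR^{-1+\frac{d+1}p},
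$$
which tends to $0$ as $R\to\infty$. By Step 1 again,
$$
\sup_n\mathbb E^n_{s,x}\int_s^{T\wedge\sigma_R}(\1_{|b|>k}|b|)(t,\omega_t)dt\to0\qquad(k\to\infty).
$$
So $\{\mathbb P^n_{s,x}\}$ is tight. By (\textit{i}), it converges to a Markov law $\mathbb P_{s,x}$ with transition operators $P^{s,t}$.

Put $\|f\|_\diamond:=\|\1_{[s,T]}(1+|b|)^{-1/p'}f\|_p$. Bound \eqref{kry} says that $\mathbb E\int_s^T|f|dt\leq C\|f\|_\diamond$. It passes to the limit for $f\in C_c$. By duality, the occupation measure of $\mathbb P_{s,x}$ then has a density in the dual weighted space, so the bound holds for all Borel $f$.

On $[s,T]\times B(x,R)$ we have $b_n\to b$ in $\|\cdot\|_\diamond$, and $b$ can be approximated in this norm by continuous fields. Hence the law of $(\omega,\int_s^\cdot b_n(r,\omega_r)dr)$ under $\mathbb P^n_{s,x}$ converges to the law of $(\omega,\int_s^\cdot b(r,\omega_r)dr)$ under $\mathbb P_{s,x}$. It follows that $\omega_t-x-\int_s^tb(r,\omega_r)dr$ is $\sqrt2$ times a Brownian motion in the filtration of $\omega$.

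\medskip
Step 4: A gradient bound. Take $f=0$, differentiate \eqref{duh}, and split the integral at parabolic distance $r$. We use $|b_n|\leq n$ in the near part and H\"older's inequality in $L^p(\mu)$ in the far part:
$$
\|\nabla u_n\|_\infty\leq\|\nabla g\|_\infty+Cnr\|\nabla u_n\|_\infty+Cr^{-\frac{d+1}p}\|\nabla u_n\|_{L^p(\mu)}.
$$
With $r=1/(2Cn)$ this gives $\|\nabla u_n\|_\infty\leq C_gn^\eta$.

\medskip
Step 5: Proof of (\textit{iii}). Let $s\leq t_0<t\leq T$ with $t-t_0\leq1$, and let $u_n=P_n^{\cdot,t}g$, $g\in C_c^\infty$. It\^o's formula applies to $u_n$ and to any weak solution $X$. To see this, stop when $\int|b|$ reaches a given level, mollify $u_n$, and pass to the limit using (B) and the continuity of $\nabla u_n$. So for every stopping time $\sigma\in[t_0,t]$,
\begin{equation}\label{ito}
\mathbf E\big|\mathbf E[u_n(\sigma,X_\sigma)\mid\mathcal F_{t_0}]-u_n(t_0,X_{t_0})\big|\leq\mathbf E\int_{t_0}^\sigma\big(\1_{|b|>n}|b||\nabla u_n|\big)(r,X_r)dr.
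\end{equation}

Under \eqref{ca}, take $\sigma=t$. The right-hand side is at most $C\|\1_{|b|>n}\nabla u_n\|_{L^p(\mu)}$. This tends to $0$, because $\nabla u_n$ converges in $L^p(\mu)$.

Under \eqref{cb}, let $\sigma$ be the minimum of $t$ and the time at which $\int_{t_0}^\cdot|b|^{1+\eta}dr$ reaches $k$. By Step 4, the right-hand side of \eqref{ito} is at most $C_g\mathbf E\int_{t_0}^\sigma\1_{|b|>n}|b|^{1+\eta}dr$, which tends to $0$ as $n\to\infty$. Then let $k\to\infty$.

In both cases $\mathbf E[g(X_t)\mid\mathcal F_{t_0}]=P^{t_0,t}g(X_{t_0})$. This determines the law of $X$.

\medskip
Step 6: Proof of (\textit{iv}). Replacing $h$ by $h|b|/(1+|b|)$ in \eqref{kry} gives \eqref{ca}. By the choice of $c_{d,p}$, the same bound holds with $d+2$ in place of $p$. Taking $h=\1_{|x|\leq R}|b|^\eta$ in it gives \eqref{cb}. \qed

\section{Proof of Theorem \ref{thm2}(\textit{ii})}

In Steps 1--5 the space variable is one-dimensional, and we put $k:=-\partial_x\Gamma=\frac x{2t}\Gamma$.

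\medskip
Step 1: The effective mass of a drift. Let $0\leq\beta\in C_c^\infty(\R^2)$. Let $\rho$ and $v$ be the bounded solutions of
$$
\partial_t\rho=\partial_x^2\rho-\partial_x(\beta\rho),\qquad-\partial_tv=\partial_x^2v+\partial_x(\beta v),
$$
with $\rho=1$ for $t\ll0$ and $v=1$ for $t\gg0$. Both are positive by the maximum principle, and
$$
\rho=1+k*(\beta\rho),\qquad v=1+\partial_xG(\beta v)=1+k(-\cdot)*(\beta v).
$$
Put $F(\beta):=\langle\beta v\rangle$. For bounded $\varphi$ and $f$, Fubini's theorem shows that
\begin{equation}\label{recip}
\varphi=f+k*(\beta\varphi)\quad\Longrightarrow\quad\langle\beta\varphi\rangle=\langle\beta vf\rangle.
\end{equation}
In particular, $F(\beta)=\langle\beta\rho\rangle$. The dilation $\beta^L(t,x):=L\beta(L^2t,Lx)$ has $F(\beta^L)=L^{-2}F(\beta)$.

The function $u:=G(\beta v)$ solves $(\partial_t+\partial_x^2+\beta\partial_x)u=-\beta$. So if $dY=\beta(t,Y)dt+\sqrt2dW$, then
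\begin{equation}\label{fk}
\mathbf E_{t,x}\int_t^\infty\beta(r,Y_r)dr=G(\beta v)(t,x).
\end{equation}

\medskip
Step 2: A configuration with positive interaction. Let $\Pi:=\{0<t<1,\ t<x<t+1\}$. Since $k$ is odd in $x$ and positive for $t,x>0$,
$$
4\gamma:=\iint_{\Pi\times\Pi}k(z-z')dzdz'=\int_0^1\!\!\int_\R(1-t)(1-|x-t|)_+k(t,x)dxdt>0.
$$
For $N\geq36$ consider the $M:=N^3$ points
$$
z_a=\Big(\frac i{N^2},\frac i{N^2}+\frac jN\Big),\qquad a=(i,j),\quad0\leq i<N^2,\quad0\leq j<N.
$$
Their mutual parabolic distances are at least $1/N$, and they equidistribute in $\Pi$ as $N\to\infty$. For $a\neq a'$, let $\underline k_{aa'}$ be the minimum of $k$ on
$$
Z_{aa'}:=\{z\mid|z-(z_a-z_{a'})|_*\leq3N^{-3/2}\}.
$$
On this set $|k|\leq C|z_a-z_{a'}|_*^{-2}$. A parabolic ball of radius $\ell\geq1/N$ contains at most $9\ell^3M$ of the points. So the pairs at distance less than $\ell$ contribute $O(\ell)$ to $M^{-2}\sum_{a\neq a'}\underline k_{aa'}$, uniformly in $N$. Away from the origin $k$ is continuous, so this sum tends to $4\gamma$.

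Fix $N$ for which the sum is at least $2\gamma$. Let $k_*\geq2\gamma$ be the maximum of $|k|$ on $\bigcup Z_{aa'}$, and put $g_*:=\gamma/(2k_*^2)$. These are absolute constants.

\medskip
Step 3: One change of scale. Let $\beta$ be supported in $D:=[0,1]\times[0,3]$, and let $L^2\geq M$. Put
$$
\beta_a:=\beta^L(\cdot-z_a),\qquad\mathcal R_L\beta:=\sum_a\beta_a,\qquad g:=ML^{-2}F(\beta).
$$
The cells $z_a+[0,L^{-2}]\times[0,3/L]$ are disjoint and lie in $D$. We claim that
\begin{equation}\label{rg}
F(\mathcal R_L\beta)\geq g+\gamma g^2\qquad\text{if }g\leq g_*.
\end{equation}

Let $\rho$ correspond to $\mathcal R_L\beta$, and put $m_a:=\langle\beta_a\rho\rangle$, $F':=F(\mathcal R_L\beta)=\sum m_a$. Apply \eqref{recip} to $\beta_a$, with $\varphi=\rho$ and $f=1+\sum_{a'\neq a}k*(\beta_{a'}\rho)$. All the weights are non-negative and $F(\beta_a)=g/M$, so
$$
m_a=\frac gM\Big(1+\sum_{a'\neq a}k_{aa'}m_{a'}\Big),
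$$
where $k_{aa'}$ is a weighted average of $k$ over $Z_{aa'}$. Since $gk_*\leq\frac14$, this gives first $F'\leq2g$, and then $|m_a-g/M|\leq2k_*g^2/M$. Substituting back and summing over $a$, we obtain
$$
F'\geq g+2\gamma g^2-2k_*^2g^3\geq g+\gamma g^2.
$$

\medskip
Step 4: Iteration. The function $s^3/\Phi(s)$ increases strictly to $\infty$ on $[1,\infty[$. Define $\Lambda_n\geq1$ by $\Lambda_n^3/\Phi(\Lambda_n)=M^n$, and put
$$
L_n:=\Lambda_{n+1}/\Lambda_n,\qquad\alpha_n:=M^n\Lambda_n^{-2}=\Lambda_n/\Phi(\Lambda_n).
$$
By convexity of $\Phi$, $ML_n^{-2}=\alpha_{n+1}/\alpha_n\leq1$. Moreover,
$$
\int_{\Lambda_n}^{\Lambda_{n+1}}\frac{ds}{\Phi(s)}\leq M^{n+1}\int_{\Lambda_n}^\infty\frac{ds}{s^3}=\frac M2\alpha_n,
$$
so $\sum\alpha_n=\infty$.

Given $\delta>0$, take a smooth $\beta^{(0)}\not\equiv0$ supported in the interior of $D$, with $0\leq\beta^{(0)}\leq\delta$. Set $\beta^{(n+1)}:=\mathcal R_{L_n}\beta^{(n)}$ and $F_n:=F(\beta^{(n)})>0$. Suppose that $F_n\leq g_*$ for all $n$. We apply \eqref{rg} with $g=F_n\alpha_{n+1}/\alpha_n$ and use $\gamma g\leq1$:
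$$
\frac{\alpha_{n+1}}{F_{n+1}}\leq\frac{\alpha_n}{F_n}\cdot\frac1{1+\gamma g}\leq\frac{\alpha_n}{F_n}-\frac\gamma2\alpha_{n+1}.
$$
This contradicts $\sum\alpha_n=\infty$. We can therefore fix $n$ such that $\beta:=\beta^{(n)}$ has $F(\beta)>g_*$.

\medskip
Step 5: A periodic drift. Let $Y$ solve $dY=\beta(t,Y)dt+\sqrt2dW$, starting at time $-1$ from a point of $[-1,1]$. Put $J:=\int_0^1\beta(t,Y_t)dt$, and let $O$ be the oscillation of $\sqrt2W$ on $[-1,1]$. By \eqref{fk}, $\mathbf EJ\geq cg_*$. Comparing $Y$ at its first and last visits to $[0,3]$, we see that $J\leq3+O$. By the Paley--Zygmund inequality, $\mathbf P[J\geq c_1]\geq c_1$ with an absolute constant $c_1>0$.

Also, $\sup_{[-1,1]}|Y|\leq4+2O$. Fix an absolute constant $H\geq8$ with $\mathbf P[4+2O\geq H/2]\leq c_1/2$, and put
$$
\bar\beta(t,x):=\sum_{i\in\mathbb Z}\beta(t,x-Hi).
$$
Outside the last event, $Y$ also solves the equation with drift $\bar\beta$. A Brownian motion started anywhere at time $-2$ lies in $[-1,1]+H\mathbb Z$ at time $-1$ with probability bounded below. Hence there is an absolute constant $c_2>0$ such that every solution $Y$ on $[-2,1]$ with drift $\bar\beta$ satisfies
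\begin{equation}\label{hit}
\mathbf P\Big[\int_0^1\bar\beta(t,Y_t)dt\geq c_1\Big]\geq c_2.
\end{equation}

Next, we show that $\|\bar\beta\|_{E_\Phi}\leq C\delta$ with $C$ absolute. The norm is invariant under dilations, so consider $\tilde\beta:=\bar\beta^{1/\Lambda_n}$. This function is at most $\delta$ and is supported in a union of translates of $D$. For each $j\leq n$, these translates form groups of $M^j$, and the groups lie in disjoint translates of $[0,\Lambda_j^2]\times[0,3\Lambda_j]$. We bound the mean of $\Phi(r\tilde\beta/\delta)$ over a ball $Q_r(z)$.

If $r\leq1$, the mean is at most $1$. If $\Lambda_{j-1}\leq r\leq\Lambda_j$ with $1\leq j\leq n$, the ball meets at most $C$ groups of generation $j$, so the mean is at most $CM^j\Phi(r)/r^3\leq CM$. If $r\geq\Lambda_n$, the ball meets at most $Cr/\Lambda_n$ groups of generation $n$, so the mean is at most $CM^n\Phi(r)/(\Lambda_nr^2)\leq C$. Since $\Phi(s/A)\leq\Phi(s)/A$ for $A\geq1$, the bound follows. It remains true, with a constant $C_d$, for $\bar\beta(t,x_1)$ viewed as a function on $\R^{d+1}$.

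\medskip
Step 6: The drift in $\R^d$. Let $\bar\beta_j$ be the function of Step 5 for $\delta=4^{-j}\delta_0$. Put
$$
b(t,x):=\sum_{j\geq1}2^j\bar\beta_j(4^jt-3,2^jx_1)\,(e_1+2^je_2).
$$
The $j$th term is supported in $3\cdot4^{-j}<t<4^{1-j}$, so $b$ is smooth for $t>0$. By Step 5, $\|b\|_{E_\Phi}\leq C_d\delta_0\leq\varepsilon$ if $\delta_0$ is small.

Suppose that $X$ is a weak solution on $[0,T]$. For large $j$, the process $Y_t:=2^jX^1_{4^{-j}(t+3)}$, $t\in[-2,1]$, solves the one-dimensional equation with drift $\bar\beta_j$. Looking at the second component of $b$, we get
$$
\int_0^{4^{1-j}}|b(t,X_t)|dt\geq\int_0^1\bar\beta_j(t,Y_t)dt.
$$
The left-hand side tends to $0$ a.s.\ as $j\to\infty$. This contradicts \eqref{hit}. \qed

\section{Proof of Theorem \ref{thm3}}

Put $U:=\,]\frac14,\frac34[\,\times B(0,1)$. Functions on $U$ are extended by zero. The next lemma is one step of the iteration.

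\begin{lemma}\label{lem}
There are $\varepsilon_*,C_0>0$, depending only on $d$, with the following property. Let $R\in L^1(U,\R^d)$, $0<\varepsilon\leq\varepsilon_*$, $1\leq q<d+1$ and $\xi>0$. Then there exist a Lipschitz function $\theta$ with compact support in $U$, a divergence-free $w\in C_c^\infty(U,\R^d)$ and $\tilde R\in L^1(U,\R^d)$ such that
\begin{gather}
\partial_t\theta-\Delta\theta+\dv(w\theta+\tilde R)=\dv R,\label{l1}\\
\|\tilde R\|_1\leq(1-\varepsilon^2)\|R\|_1+\xi,\qquad\|w\theta\|_1\leq\tfrac12\|R\|_1+\xi,\label{l2}\\
\theta\geq-\xi,\qquad\sup_t\|\theta(t)\|_{L^1}\leq\xi,\qquad\sup_t\|w(t)\|_{L^{d-1}}\leq\xi,\label{l3}\\
\sup_t\|w(t)\|_{L^d}\leq C_0\varepsilon,\qquad\|w\|_{E_q}\leq C_0\varepsilon.\label{l4}
\end{gather}
Moreover, the supremum that defines $\|w\|_{E_q}$, taken over radii $\geq\xi$ only, is at most $\xi$.
\end{lemma}

\begin{proof}
Fix a probability density $\phi=\varphi^2$ with $\varphi\in C_c^\infty(B(0,1))$, and put $\phi_\ell:=\ell^{-d}\phi(\cdot/\ell)$. Let
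$$
\mathcal I:=\int_{\phi>0}\frac{|\nabla\phi|^2}\phi<\infty,\qquad K:=2(\mathcal I+1),\qquad\varepsilon_*:=(2K)^{-\frac12}.
$$
Fix $\zeta\in C_c^\infty(]0,1[)$ with $0\leq\zeta\leq1$ and $\int\zeta=\frac12$. For a unit vector $e$, let $\Psi_e\in C_c^\infty(B(0,2),\R^d)$ be divergence-free and equal to $e$ on $B(0,1)$. We take all $\Psi_e$ to be rotations of one field. Below we choose $h$ small, then $N$ large, and then $r<h$ small.

\smallskip
1) \emph{Elementary fluxes.} For every sufficiently small $h$ there are finitely many fields
$$
R_j(t,x)=a_j\1_{I_j}(t)\,v_j\int_0^1\phi_h(x-x_j-\lambda v_j)d\lambda,\qquad a_j>0,\quad|v_j|=\sqrt h,
$$
where $I_j$ are intervals and the closure of $I_j\times B(x_j,3\sqrt h)$ lies in $U$, such that
$$
\Big\|R-\sum R_j\Big\|_1\leq\frac\xi4,\qquad\Sigma:=\sum\|R_j\|_1=\sum a_j|I_j|\sqrt h\leq\|R\|_1+\frac\xi4.
$$
To see this, first approximate $R$ by a field that takes constant values on finitely many disjoint boxes compactly contained in $U$. On a box where its direction is $e$, convolve it in $x$ with the approximate identity $\int_0^1\phi_h(\cdot-\lambda\sqrt he)d\lambda$. Then replace the convolution by a Riemann sum. Note that
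\begin{equation}\label{divR}
\dv R_j=a_j\1_{I_j}(t)\big(\phi_h(x-x_j)-\phi_h(x-x_j-v_j)\big).
\end{equation}

2) \emph{Trips.} We carry the mass $a_j|I_j|$ from $x_j$ to $x_j+v_j$ in $N$ trips, each of mass $m_j:=a_j|I_j|/N$. Divide $I_j$ into $N$ equal subintervals and pick an interior point $t_{ji}$ in each, so that all the $t_{ji}$ are distinct. Trip $(j,i)$ is the density
$$
\omega_{ji}(t,x):=\phi_{\ell(t)}(x-y(t)),
$$
with continuous, piecewise linear $\ell$ and $y$. Up to time $t_{ji}$ we have $\ell=h$ and $y=x_j$. Three phases follow.
\begin{itemize}
\item Contraction: during a time $r^2$, the radius $\ell$ decreases from $h$ to $r$.
\item Flight: during a time $\varepsilon r\sqrt h$, the center $y$ moves to $x_j+v_j$ with velocity $e/(\varepsilon r)$, where $e:=v_j/|v_j|$.
\item Expansion: during a time $r^2$, the radius $\ell$ increases back to $h$.
\end{itemize}
Afterwards $\ell$ and $y$ are constant. Let $T_{ji}$ be the time interval formed by the three phases. For small $r$ these intervals are disjoint, and each lies in its own subinterval. We have
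$$
\partial_t\omega_{ji}+\dv(V_{ji}\omega_{ji})=0,\qquad V_{ji}:=\dot y+(\dot\ell/\ell)(x-y).
$$

Define
\begin{multline*}
\theta:=\sum_j\Big(m_j\sum_i\omega_{ji}-a_j\big|I_j\cap[t,\infty[\big|\,\phi_h(x-x_j)\\-a_j\big|I_j\cap\,]-\infty,t]\big|\,\phi_h(x-x_j-v_j)\Big).
\end{multline*}
The $j$th summand vanishes for $t\notin I_j$. By \eqref{divR},
\begin{equation}\label{cont}
\partial_t\theta+\dv\sum_{j,i}m_jV_{ji}\omega_{ji}=\dv\sum_jR_j.
\end{equation}
Write $\theta=\theta^\sharp+\theta^\flat$, where $\theta^\sharp:=\sum m_j\1_{T_{ji}}\omega_{ji}\geq0$. Counting the trips that are finished or not yet begun, we see that $\theta^\flat$ is a combination of the functions $\phi_h(\cdot-x_j)$ and $\phi_h(\cdot-x_j-v_j)$ with coefficients of size at most $m_j$. So, uniformly in $r$,
\begin{equation}\label{flat}
\|\theta^\flat\|_\infty+\|\nabla\theta^\flat\|_\infty+\sup_t\|\theta^\sharp(t)\|_{L^1}=O(1/N).
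\end{equation}
This gives the first two bounds in \eqref{l3}.

\smallskip
3) \emph{The drift.} During a flight put
$$
w(t,x):=\frac{K\varepsilon}r\,\zeta\,\Psi_e\Big(\frac{x-y(t)}r\Big),
$$
where $\zeta=\zeta(t)$ is rescaled to the time interval of the flight. At all other times put $w:=0$. Then $\|w(t)\|_{L^\nu}\leq C\varepsilon r^{\frac d\nu-1}$, which gives the Lebesgue bounds on $w$ in \eqref{l3} and \eqref{l4}.

Consider the part $w_{ji}$ of $w$ that belongs to one trip. For $\lambda\geq r$, its support meets a ball $Q_\lambda(z)$ in a set of measure at most $Cr^d\cdot\varepsilon r\lambda$. Hence, for all $\lambda>0$,
$$
\lambda\Big(\frac1{|Q_\lambda|}\int_{Q_\lambda(z)}|w_{ji}|^q\Big)^{\frac1q}\leq C\varepsilon\min\Big\{\frac\lambda r,\Big(\frac r\lambda\Big)^{\frac{d+1}q-1}\Big\}.
$$
There is $\lambda_0\in\,]0,\xi]$, independent of small $r$, such that a ball of radius less than $\lambda_0$ meets at most one trip. For $\lambda\geq\lambda_0$, the sum of the right-hand sides over all trips tends to $0$ as $r\to0$, because $q<d+1$. This proves both assertions about the Morrey norm.

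Finally, $\|w\theta^\sharp\|_1=\frac12K\varepsilon^2\Sigma\leq\frac14\Sigma$, and $\|w\theta^\flat\|_1\to0$ as $r\to0$. This gives the second bound in \eqref{l2}.

\smallskip
4) \emph{The new error.} Put
$$
\tilde R:=\Big(R-\sum R_j\Big)+(\nabla\theta^\flat-w\theta^\flat)+\sum_{j,i}m_j\1_{T_{ji}}\big((V_{ji}-w)\omega_{ji}+\nabla\omega_{ji}\big).
$$
Then \eqref{l1} follows from \eqref{cont}. The first two terms have total $L^1$ norm at most $\xi/2$, by \eqref{flat}.

We estimate the space-time $L^1$ norm of $(V_{ji}-w)\omega_{ji}+\nabla\omega_{ji}$ on $T_{ji}$. The contraction and the expansion contribute at most $2h+Cr$. During the flight, this field equals
$$
\frac1{\varepsilon r}\,r^{-d}\big(\chi\phi e+\varepsilon\nabla\phi\big)\Big(\frac{x-y(t)}r\Big),\qquad\chi:=1-K\varepsilon^2\zeta\in[\tfrac12,1].
$$
On $\{\phi>0\}$, the inequality $|\mathsf f|\leq(|\mathsf f|^2+c^2)/(2c)$ with $c=\chi\phi$ gives
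$$
|\chi\phi e+\varepsilon\nabla\phi|\leq\chi\phi+\varepsilon\,e\cdot\nabla\phi+\varepsilon^2\frac{|\nabla\phi|^2}\phi.
$$
The middle term has integral zero. The flight lasts $\varepsilon r\sqrt h$ and $\zeta$ has mean $\frac12$, so the flight contributes at most
$$
\sqrt h\,\Big(1-\frac K2\varepsilon^2+\mathcal I\varepsilon^2\Big)=\sqrt h\,(1-\varepsilon^2).
$$
Since $\sum_{j,i}m_j\sqrt h=\Sigma$, we obtain
$$
\|\tilde R\|_1\leq\frac\xi2+\Sigma\Big(1-\varepsilon^2+2\sqrt h+\frac{Cr}{\sqrt h}\Big).
$$
For $h$ and $r$ small this is the first bound in \eqref{l2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(\textit{i})]
We may assume that $q>1$.

\smallskip
Step 1: The iteration. Fix $H\in C_c^\infty(U,\R^d)$ with $\dv H(\frac12,\cdot)\not\equiv0$, so small that $\rho_0:=\Gamma+\dv H$ has positive infimum on $U$. Put $b^{0}:=0$ and $R^0:=\Delta H-\partial_tH$. Then
\begin{equation}\label{fpr}
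\partial_t\rho_n-\Delta\rho_n+\dv(b^n\rho_n+R^n)=0\qquad(t>0)
\end{equation}
holds for $n=0$. For a large integer $n_0$ put
$$
\varepsilon_n:=(n+n_0)^{-2/5},\qquad\delta_n:=\|R^0\|_1\prod_{i<n}(1-\varepsilon_i^2/2).
$$
The $\delta_n$ decay like $\exp(-cn^{1/5})$, so $\sum\delta_n<\infty$. Since $d\geq3$, we also have $\sum\varepsilon_n^d\to0$ as $n_0\to\infty$.

Given $(\rho_n,b^n,R^n)$, apply Lemma \ref{lem} to $R^n$ with $\varepsilon=\varepsilon_n$, and put
$$
\rho_{n+1}:=\rho_n+\theta,\qquad b^{n+1}:=b^n+w,\qquad R^{n+1}:=\tilde R-b^n\theta-w\rho_n.
$$
Then \eqref{fpr} holds for $n+1$. We claim that $\xi$ can be chosen so small at each step that
\begin{itemize}
\item[(a)] $\inf_U\rho_{n+1}>0$ and $\sup_t\|\rho_{n+1}(t)-\rho_n(t)\|_{L^1}\leq2^{-n}/n_0$;
\item[(b)] $\|R^{n+1}\|_1\leq\delta_{n+1}$ and $\|b^{n+1}\rho_{n+1}-b^n\rho_n\|_1\leq\delta_n$;
\item[(c)] $\sup_t\|b^{n+1}(t)-b^k(t)\|_{L^d}^d\leq2\sum_{i=k}^n(C_0\varepsilon_i)^d$ for $0\leq k\leq n$;
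\item[(d)] $\|b^{n+1}\|_{E_q}<2C_0\varepsilon_0$.
\end{itemize}
Indeed, (a) follows from \eqref{l3}. The functions $b^n$ and $\rho_n$ are bounded on $U$, so $\|b^n\theta\|_1+\|w\rho_n\|_1=O(\xi)$, and (b) follows from \eqref{l2}. For (c), apply the inequality
$$
|f+w|^d\leq|f|^d+|w|^d+C\big(|f|^{d-1}|w|+|f||w|^{d-1}\big)
$$
to the bounded function $f=b^n-b^k$. By \eqref{l3}, the cross terms have integral $O(\xi)$, uniformly in $t$. For (d), treat the radii above and below $\xi$ separately:
$$
\|b^{n+1}\|_{E_q}\leq\max\big\{\|b^n\|_{E_q}+\xi,\ \xi\|b^n\|_\infty+C_0\varepsilon_n\big\}.
$$

Step 2: Passing to the limit. By (c), $b^n\to b$ in $C([0,1],L^d)$, and $b$ is divergence-free. We fix a Borel representative that vanishes outside $U$. By (c), (d) and Fatou's lemma, $\sup_t\|b(t)\|_{L^d}+\|b\|_{E_q}\to0$ as $n_0\to\infty$.

By (a), $\rho_n-\Gamma$ converges in $C([0,1],L^1)$. Denote the limit of $\rho_n$ by $\rho\geq0$. By (b), $b^n\rho_n$ converges in $L^1$, and passing to an a.e.\ convergent subsequence identifies the limit as $b\rho$. Hence
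$$
\partial_t\rho-\Delta\rho+\dv(b\rho)=0,\qquad b\rho\in L^1.
$$
Since $\rho=\Gamma$ outside $U$, mass is conserved and $\rho(0)$ is the Dirac mass at $0$. By (C), there is a weak solution started at $(0,0)$ with marginals $\rho(t)$. By (a), $\rho(\frac12)\to\rho_0(\frac12)\neq\Gamma(\frac12,\cdot)$ in $L^1$ as $n_0\to\infty$.

On the other hand, for large $n_0$ Theorem \ref{thm1} applies to $b$, with $p=d+2$ and $\tau=1$. By \eqref{kry},
$$
\mathbb E_{0,0}\int_0^1|b(t,\omega_t)|dt\leq C_d\|b\|_1^{1/p}\to0\qquad(n_0\to\infty).
$$
So the law of $\omega_{1/2}$ under $\mathbb P_{0,0}$ tends weakly to $\Gamma(\frac12,x)dx$. For large $n_0$ the two solutions therefore have different laws.

\smallskip
Step 3: Other starting points. Let $X$ be a weak solution started at $(0,0)$. Multiply the probability measure by the density $\Gamma(\frac14,X_{1/4}-x)/\Gamma(\frac14,X_{1/4})$. Recall that $b=0$ for $t\leq\frac14$. By the Cameron--Martin theorem, $X_t+(1-4t)_+x$ is a weak solution started at $(0,x)$ under the new measure. The density is a positive function of the path, so this transformation is injective on laws.
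\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(\textit{ii})]
Let $X$ be a weak solution. Continue it after time $T$ with zero drift, and let $\nu$ be the expected occupation measure of $(t,X_t)$. Fix $Q_r=Q_r(z)$. Let $\sigma_i$ be the successive times at which $(t,X_t)$ enters $\overline{Q_r}$, and let $\sigma_i'$ be the subsequent exit times from $Q_{2r}$. Note that $\sigma_i'-\sigma_i\leq8r^2$.

Condition on $\{\sigma_i<\infty\}$, and let $a$ be the expected total variation of the drift term on $[\sigma_i,\sigma_i']$. After an additional stopping, which we then remove, we may assume that $a<\infty$. By (B),
$$
a\leq C(r+a)^{\frac d{d+1}}\|b\|_{L^{d+1}(Q_{2r})}\leq Cc_d(r+a).
$$
So $a\leq r/8$ if $c_d$ is small. To leave $Q_{2r}$ before time $\sigma_i+3r^2$, the process has to move a distance $r$. By Chebyshev's inequality, it follows that $\sigma_i'-\sigma_i\geq cr^2$ with conditional probability at least $\frac12$, where $c=c(d)>0$. Hence $cr^2\sum_i\mathbf P[\sigma_i<\infty]\leq2\nu(Q_{2r})$.

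Applying (B) on each interval $[\sigma_i,\sigma_i']$, we get for $f\geq0$ supported in $Q_r$
$$
\int fd\nu\leq Cr^{\frac d{d+1}}\|f\|_{d+1}\sum_i\mathbf P[\sigma_i<\infty]\leq Cr^{\frac d{d+1}-2}\|f\|_{d+1}\,\nu(Q_{2r}).
$$
By duality, $\nu$ has a density that satisfies the hypothesis of (D) with $\alpha=\frac{d+1}d$. So this density is in $L^{\alpha_1}_\loc$, where $\alpha_1>\frac{d+1}d$ depends only on $d$. Since $|b|\in L^{d+1}_\loc$, H\"older's inequality shows that $|b|^{1+\eta}$ is locally $\nu$-integrable for some $\eta=\eta(d)\in\,]0,1[$. The paths of $X$ are bounded on $[s,T]$, so \eqref{cb} holds. Decreasing $c_d$ if necessary, we can apply Theorem \ref{thm2}(\textit{i}) and Theorem \ref{thm1}(\textit{iii}) with $p=(d+1)/\eta$.
\end{proof}

\begin{thebibliography}{BFGM}

\bibitem[BC]{BC} R.\,Bass and Z.-Q.\,Chen, Brownian motion with singular drift, {\em Ann. Probab.} 31 (2003).

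\bibitem[BFGM]{BFGM} L.\,Beck, F.\,Flandoli, M.\,Gubinelli and M.\,Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, {\em Electron. J. Probab.} 24 (2019).

\bibitem[BCD]{BCD} E.\,Bru\'e, M.\,Colombo and C.\,De Lellis, Positive solutions of transport equations and classical nonuniqueness of characteristic curves, {\em Arch. Ration. Mech. Anal.} 240 (2021).

\bibitem[BCK]{BCK} E.\,Bru\'e, M.\,Colombo and A.\,Kumar, Sharp nonuniqueness in the transport equation with Sobolev velocity field, preprint (2024).

\bibitem[CWW]{CWW} S.-Y.A.\,Chang, J.M.\,Wilson and T.H.\,Wolff, Some weighted norm inequalities concerning the Schr\"odinger operators, {\em Comment. Math. Helv.} 60 (1985).

\bibitem[FS]{FS} E.\,Fabes and D.\,Stroock, The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations, {\em Duke Math. J.} 51 (1984).

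\bibitem[GG]{GG} L.\,Galeati and M.\,Gerencs\'er, Solution theory of fractional SDEs in complete subcritical regimes, {\em Forum Math. Sigma} 13 (2025).

\bibitem[GS]{GS} M.\,Giaquinta and M.\,Struwe, On the partial regularity of weak solutions of nonlinear parabolic systems, {\em Math. Z.} 179 (1982).

\bibitem[JKY]{JKY} J.-F.\,Jabir, D.\,Kinzebulatov and C.\,Yue, Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type drifts, and local blow-ups, arXiv:2610.17319.

\bibitem[K]{K} D.\,Kinzebulatov, Parabolic equations and SDEs with time-inhomogeneous Morrey drift, {\em NoDEA} 32 (2025), No.\,117; arXiv:2301.13805.

\bibitem[KM]{KM} D.\,Kinzebulatov and K.R.\,Madou, Stochastic equations with time-dependent singular drift, {\em J. Differential Equations} 337 (2022).

\bibitem[KS]{KS} D.\,Kinzebulatov and Yu.A.\,Sem\"enov, Brownian motion with general drift, {\em Stochastic Process. Appl.} 130 (2020).

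\bibitem[KY]{KY} D.\,Kinzebulatov and C.\,Yue, Non-local SDEs, critical drifts and local blow-ups, arXiv:2606.02786.

\bibitem[Kr1]{Kr1} N.V.\,Krylov, On time inhomogeneous stochastic It\^o equations with drift in $L_{d+1}$, {\em Ukra\"in. Mat. Zh.} 72 (2020); arXiv:2005.08831.

\bibitem[Kr2]{Kr2} N.V.\,Krylov, Once again on weak solutions of time inhomogeneous It\^o's equations with VMO diffusion and Morrey drift, {\em Electron. J. Probab.} 29 (2024); arXiv:2304.04634.

\bibitem[Kr3]{Kr3} N.V.\,Krylov, {\em Stochastic It\^o Equations and Parabolic Second-Order Equations with Singular Drift}, arXiv:2605.03236.

\bibitem[KR]{KR} N.V.\,Krylov and M.\,R\"ockner, Strong solutions of stochastic equations with singular time dependent drift, {\em Probab. Theory Related Fields} 131 (2005).

\bibitem[LR]{LR} H.\,L\"u and M.\,R\"ockner, Sharp non-uniqueness in law for stochastic differential equations on the whole space, arXiv:2510.08248.

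\bibitem[LZ]{LZ} D.\,Luo and G.\,Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem[MPT]{MPT} J.\,Mateu, L.\,Prat and X.\,Tolsa, Removable singularities for Lipschitz caloric functions in time varying domains, {\em Rev. Mat. Iberoam.} 38 (2022).

\bibitem[MS]{MS} S.\,Modena and L.\,Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, {\em Ann. PDE} 4 (2018).

\bibitem[NTV]{NTV} F.\,Nazarov, S.\,Treil and A.\,Volberg, Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces, {\em Internat. Math. Res. Notices} 1998, no.\,9, 463--487.

\bibitem[P]{P} N.I.\,Portenko, {\em Generalized Diffusion Processes}, AMS, 1990.

\bibitem[RZ]{RZ} M.\,R\"ockner and G.\,Zhao, SDEs with critical time dependent drifts: weak solutions, {\em Bernoulli} 29 (2023).

\bibitem[S]{S} M.\,Schechter, The spectrum of the Schr\"odinger operator, {\em Trans. Amer. Math. Soc.} 312 (1989).

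\bibitem[T]{T} D.\,Trevisan, Well-posedness of multidimensional diffusion processes with weakly differentiable coefficients, {\em Electron. J. Probab.} 21 (2016).

\end{thebibliography}

\end{document}
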